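# Global regularity of radial compressible Navier–Stokes flows with shallow-water viscosity at and beyond the energy-critical exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the isentropic compressible Navier–Stokes equations with viscosity proportional to the density, for large radial data with far-field vacuum. In $\mathbb R^3$, global regularity is known in the energy-subcritical range $1<\gamma<3$. We prove it at the critical exponent $\gamma=3$ and in a supercritical range $3<\gamma\le\gamma_*$, where $\gamma_*$ is an absolute constant. The density, the velocity and $\nabla\log\rho$ are bounded uniformly in time. The main tool is a new scale-invariant Morawetz estimate. We also remove the condition $\gamma>3/2$ from the exterior-domain theorem of Cao, Li and Zhu.

## 1. Introduction

Let $A,\alpha>0$ and $\gamma>1$. We study radial solutions $\rho=\rho(t,r)$, $U=u(t,r)x/r$, $r=|x|$, of
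$$
\rho_t+\operatorname{div}(\rho U)=0,\qquad (\rho U)_t+\operatorname{div}(\rho U\otimes U)+A\nabla\rho^\gamma=\alpha\operatorname{div}\big(\rho(\nabla U+\nabla U^{\top})\big). \tag{1.1}
$$
The domain $\Omega$ is either $\mathbb R^3$ or $\Omega_a=\{|x|>a\}\subset\mathbb R^d$, with $d\in\{2,3\}$, $a>0$ and $U=0$ on $\partial\Omega_a$. The data are radial and satisfy
$$
0<\rho_0\in L^1,\quad \rho_0^{\gamma-1}\in H^2,\quad \nabla\log\rho_0\in L^\infty,\quad \nabla^2\log\rho_0\in L^2,\quad U_0\in H^2\cap H^1_0. \tag{1.2}
$$
For $\gamma\ge3/2$ the second condition follows from the others. A *regular solution* on $[0,T]$ is a radial solution with $\rho>0$ and
$$
\begin{gathered}
\rho\in C_tL^1,\quad \rho^{\gamma-1}\in C_tH^2,\quad \nabla\log\rho\in L^\infty_{t,x},\quad\nabla^2\log\rho\in C_tL^2,\\
U\in C_t(H^2\cap H_0^1)\cap L^2_tH^3,\quad U_t\in C_tL^2\cap L^2_tH^1 .
\end{gathered}
$$

### Known results

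Cao, Li and Zhu [1, Theorem 1.1] proved global existence in $\Omega_a$ for $\gamma>3/2$, assuming also $\nabla\log\rho_0\in L^q$ for some $q\in(3,6]$. Chen, Zhang and Zhu [2, Theorem 2.1] included the origin. They proved global regularity in $\mathbb R^2$ for all $\gamma>1$ and in $\mathbb R^3$ for $1<\gamma<3$. For positive density in a ball, see Huang–Meng–Zhang [3] and Gu–Huang [4]; the three-dimensional result of [4] also requires $\gamma<3$. To my knowledge, $\gamma<3$ is the best known range for large-data regularity of (1.1) in a three-dimensional domain containing the origin.

The value $3$ is a scaling barrier. With $\ell=2/(\gamma-1)$, system (1.1) is invariant under
$$
(\rho,U)(t,x)\longmapsto (K^{-\ell}\rho,\;K^{-1}U)(t/K^2,\,x/K). \tag{1.3}
$$
In $\mathbb R^3$ this multiplies the energy and the Bresch–Desjardins (BD) entropy by $K^{1-\ell}$. Both are therefore critical for $\gamma=3$ and supercritical for $\gamma>3$. For BD viscosities of order $\rho^\nu$ the subcritical range is $\gamma<6\nu-3$, and the three-dimensional results of [5, 6, 7] all lie inside it.

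### New results

**Theorem 1.** *There is an absolute constant $\gamma_*>3$ with the following property. Let $\Omega=\mathbb R^3$, $A,\alpha>0$ and $3\le\gamma\le\gamma_*$. For all radial data satisfying (1.2), system (1.1) has a unique global regular solution, and*
$$
\sup_{t\ge0}\big(\|\rho(t)\|_\infty+\|U(t)\|_\infty+\|\nabla\log\rho(t)\|_\infty\big)<\infty .
$$

There is no smallness assumption, and $\gamma_*$ does not depend on the data, on $A$ or on $\alpha$. Together with [2], this gives global regularity for $1<\gamma\le\gamma_*$. I have not computed $\gamma_*$. The proof gives only a small value of $\gamma_*-3$, and it does not settle the problem for large $\gamma$.

A by-product of the elementary part of the proof is the following.

**Theorem 2.** *Theorem 1.1 of [1] holds for every $\gamma>1$. That is, in $\Omega_a$, radial data satisfying (1.2) and $\nabla\log\rho_0\in L^q$ for some $q\in(3,6]$ generate a unique global regular solution, which is classical for $t>0$.*

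### Method and credit

We bound the scale-invariant quantity $\int\rho\,(|u|+\rho^{(\gamma-1)/2})^p\,dx$, where $p=3-\ell$. For $\gamma>3$ its evolution contains a geometric focusing term, which is at most $C(p-2)$ times a Morawetz integral $\mathcal M$. The main new step, Proposition 5.1, bounds $\mathcal M$ *linearly* by the critical quantity and its dissipation. This linearity makes $\gamma_*$ independent of the data.

Several tools come from earlier work.

- The effective velocity goes back to Bresch, Desjardins and Lin [9]. Its damped transport equation is used in [10, 1].
- Moment and comparison arguments for the two velocities, related to Lemma 2.3, appear in [3, 7, 8].
- The kinetic entropies, and the use of an odd generator such as $\xi|\xi|$, are from Lions, Perthame and Tadmor [11]. They were used with physical viscosity in [12] and near the origin in [13].
- The commutator in Lemma 5.4 is that of Tartar's compensated compactness [14], used here as in interaction Morawetz estimates.

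## 2. Local theory and an $L^\infty$ criterion

Put $\theta=(\gamma-1)/2=1/\ell$ and $m=d-1$. After rescaling $(t,x)$ and $\rho$, we may assume $2\alpha=1$ and $A\gamma=\theta^2$. Define
$$
F=\rho^\theta,\quad c=\theta F,\quad h=c^2,\quad \Psi=\nabla\log\rho,\quad V=U+\Psi=v\,\frac xr,\quad D=\partial_t+u\partial_r .
$$
For a scalar $f(r)$, write $\operatorname{div}f=r^{-m}(r^mf)_r$. For radial fields, $\nabla U$ is symmetric and $\nabla\operatorname{div}U=\Delta U$. The continuity equation thus gives
$$
\Psi_t+U\cdot\nabla\Psi+\Psi\cdot\nabla U=-\Delta U, \tag{2.1}
$$
and (1.1) yields
$$
\begin{gathered}
h_t+U\cdot\nabla h+(\gamma-1)h\operatorname{div}U=0,\qquad V_t+U\cdot\nabla V=h(U-V),\\
U_t-\Delta U=\Phi:=(V-2U)\cdot\nabla U+h(U-V).
\end{gathered}\tag{2.2}
$$
In radial form, $F_r=c(v-u)$ and
$$
DF=-c\operatorname{div}u,\qquad Dv=-cF_r,\qquad \rho(Du+cF_r)=\mathcal V:=\operatorname{div}(\rho u_r)-\frac{m\rho u}{r^2}. \tag{2.3}
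$$
Integrating $\rho$ over a half-ball of radius $(1+\|\Psi\|_\infty)^{-1}$ gives
$$
\|\rho\|_\infty\le C\|\rho\|_1(1+\|\Psi\|_\infty)^d. \tag{2.4}
$$

On a compact time interval, a regular solution has conserved mass, bounded $\rho,u,v$, and $u_r,u/r\in L^2_tL^\infty_x$. The fluxes below are bounded by $C\rho(1+\|\nabla U\|_\infty)$. Standard cutoffs therefore show that they contribute nothing at $r=0$ or $r=\infty$.

**Facts quoted for $\Omega_a$.** For the data of Theorem 2, the following are proved in [1] without using $\gamma>3/2$.

- There is a unique local regular solution, with all the regularity listed in [1, Theorem 1.1] (Theorem 2.1 and Lemma 3.1 there).
- Its density is bounded on bounded time intervals, by the energy and BD estimates (§3.2 there).
- It is classical for $t>0$, and it extends as long as the norms in (1.2) and $\|\Psi\|_q$ stay bounded (§3.9 there).

For $\mathbb R^3$ we include the standard local argument.

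**Lemma 2.1.** *In $\mathbb R^3$, data (1.2) generate a unique regular solution on a time interval whose length depends only on $\gamma$ and the norms in (1.2).*

*Proof.* Let $\mathcal B$ be the set of radial $U$ with $\|U\|_{L^\infty H^2}+\|U\|_{L^2H^3}\le R$ on $[0,T]$. It is complete in the norm of $X=L^\infty H^1\cap L^2H^2$. By Agmon's inequality, $\|\nabla U\|_{L^2L^\infty}\le CRT^{1/4}$ on $\mathcal B$.

Given $U\in\mathcal B$, solve the two transport equations in (2.2). For small $T$, the quantity $\|h\|_{H^2}+\|V\|_\infty+\|\nabla V\|_2$ is bounded in terms of the data. Hence $\|\Phi\|_{H^1}\le C_R(1+\|\nabla U\|_\infty)$. Let $\tilde U$ solve $\tilde U_t-\Delta\tilde U=\Phi$ with $\tilde U(0)=U_0$. For $R=C(1+\|U_0\|_{H^2})$ and small $T$, we have $\tilde U\in\mathcal B$.

For two inputs, $L^2$ transport estimates give
$$
\|h_1-h_2\|_{L^\infty L^2}+\|V_1-V_2\|_{L^\infty L^2}\le C_R\|U_1-U_2\|_{L^1H^2}.
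$$
It follows that $\|\Phi_1-\Phi_2\|_{L^2L^2}\le C_RT^{1/4}\|U_1-U_2\|_X$. Thus $U\mapsto\tilde U$ is a contraction for small $T$. The same estimate gives uniqueness, and time continuity follows from the linear equations.

At the fixed point, define $\rho>0$ by the continuity equation. Uniqueness for transport equations gives $h=\theta^2\rho^{\gamma-1}$. It also gives $V-U=\nabla\log\rho$, since both sides solve (2.1) with the same data. So (1.1) holds. ∎

**Lemma 2.2.** *In either domain, suppose the solution is regular on $[0,T)$ with $T<\infty$, and that $u,v$ are bounded there. Then it extends beyond $T$.*

*Proof.* By (2.4), $h$ and $\Psi$ are bounded. Since $\nabla h=(\gamma-1)h\Psi$, integration by parts gives
$$
\frac d{dt}\int h^2=C_\gamma\int h^2\,U\cdot\Psi .
$$
Hence $h$ is bounded in $H^1$, and $\|\Phi\|_2\le C(1+\|\nabla U\|_2)$. The energy estimates for the heat equation then bound $U$ in $L^\infty H^1\cap L^2H^2$.

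We claim that $\nabla U\in L^2(0,T;L^\infty)$. In $\Omega_a$ this follows from the one-dimensional Sobolev inequality. In $\mathbb R^3$, Duhamel's formula gives
$$
\|\nabla U(t)\|_\infty\le Ct^{-1/2}+C\int_0^t(t-\tau)^{-1/2}\big(1+\|\nabla U(\tau)\|_\infty\big)\,d\tau .
$$
The singular Gronwall inequality bounds $\nabla U$ on $[T/2,T)$, which proves the claim.

Differentiating the equation for $V$ gives
$$
\frac d{dt}\|\nabla V\|_2\le C(1+\|\nabla U\|_\infty)(1+\|\nabla V\|_2).
$$
So $\nabla V,\nabla\Psi,\nabla^2h,V_t,h_t$ are bounded in $L^2$. Consequently
$$
\|\Phi_t\|_2\le C\|\nabla U_t\|_2+C(1+\|\nabla U\|_\infty)(1+\|U_t\|_2).
$$
Testing $U_{tt}-\Delta U_t=\Phi_t$ with $U_t$ bounds $\|U_t\|_2$, and elliptic regularity bounds $\|U\|_{H^2}$. In $\Omega_a$, the equation for $V$ also propagates $\|V\|_q$, because $h\Psi$ is bounded in $L^q$. All the required norms stay bounded. ∎

**Lemma 2.3.** *Let $B(t)=\sup_r\,(2h-m/r^2)_+$. Then*
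$$
\max(\|u(t)\|_\infty,\|v(t)\|_\infty)\le\max(\|u_0\|_\infty,\|v_0\|_\infty)\,\exp\int_0^tB .
$$

*Proof.* For even $n$, (2.3) and $cF_r=h(v-u)$ give
$$
\frac1n\frac d{dt}\int\rho(u^n+v^n)\le\int\rho h(u-v)(u^{n-1}+v^{n-1})-m\int\frac{\rho u^n}{r^2}.
$$
By Young's inequality, $(u-v)(u^{n-1}+v^{n-1})\le2u^n$. So the right side is at most $B\int\rho(u^n+v^n)$. Apply Gronwall's inequality, take $n$-th roots and let $n\to\infty$. This gives the claim, because $\rho\,dx$ is finite and has the same null sets as $dx$. ∎

**Proof of Theorem 2.** In $\Omega_a$ the density, and hence $B$, is bounded on bounded time intervals. Lemmas 2.3 and 2.2 show that the local solution is global. ∎

## 3. Entropies

From now on $\Omega=\mathbb R^3$, $3\le\gamma\le4$, and $(\rho,u)$ is a regular solution on $[0,T]$. Put
$$
\varepsilon=1-\ell\in[0,\tfrac13],\qquad p=2+\varepsilon=3-\ell,\qquad W=|u|+F,\qquad Z=u_r^2+F_r^2+\frac{W^2}{r^2}.
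$$
Note that $\rho=F^\ell$, $\rho F^\varepsilon=F$ and $\rho F^p=F^3$.

An integral without limits or differential is taken with respect to $r^2dr$ on $(0,\infty)$, and $\iint$ includes integration over $[0,T]$. **All constants below are independent of $\gamma$, $T$ and the solution.** Dependence on a parameter $\delta$ is shown by a subscript. Define
$$
E(t)=\int\rho\,(W^p+|v|^p),\qquad \mathcal E=\sup_{[0,T]}E,\qquad \mathcal D=\iint\rho W^\varepsilon Z,\qquad \mathcal M=\iint\frac{\rho F^2W^{p-1}}r .
$$
These quantities are finite and invariant under (1.3). Also $\iint F^4/r\le\mathcal M$.

Let $\langle\cdot\rangle$ denote the average over $s\in(-1,1)$ with probability density $k(s)\propto(1-s^2)^{-\varepsilon/2}$, and put $\xi=u+sF$. We have
$$
k\gtrsim1,\qquad\|k\|_{L^2}\lesssim1,\qquad\|k-\tfrac12\|_{L^1}\lesssim\varepsilon,\qquad\int_Ik\,ds\lesssim|I|^{1-\varepsilon/2} \tag{3.1}
$$
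for every interval $I\subset(-1,1)$. Since $((1-s^2)k)'=-(1+\ell)sk$,
$$
(1+\ell)\langle sf(\xi)\rangle=F\langle(1-s^2)f'(\xi)\rangle . \tag{3.2}
$$
We also have, for all $u\in\mathbb R$ and $F>0$,
$$
\big\langle\big||\xi|^\varepsilon-W^\varepsilon\big|\big\rangle\lesssim\varepsilon W^\varepsilon . \tag{3.3}
$$
To see this, normalize $W=1$, so that $0\le1-|\xi|^\varepsilon\le\varepsilon|\log|\xi||$. If $F\le1/3$, then $|\xi|\ge1/3$. Otherwise $\log|\xi|$ is bounded in $L^2(ds)$, and we use (3.1).

For $\psi\in C^2(\mathbb R)$, define
$$
e(u,F)=\langle\psi(\xi)\rangle,\qquad\eta=\rho e,\qquad j=\rho\langle(u+cs)\psi(\xi)\rangle,
$$
$$
S_\psi=2c\langle s(\psi-u\psi')\rangle=\frac{2\theta}{1+\ell}F^2\big\langle(1-s^2)(\psi'-u\psi'')\big\rangle . \tag{3.4}
$$
The second equality is (3.2). Since $\rho c=\theta F^{1+\ell}$, (3.2) also gives $(\rho c\langle s\psi\rangle)_r=\rho c\,(e_uF_r+e_Fu_r)$. Therefore
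$$
-\rho c\,(e_uF_r+e_F\operatorname{div}u)=\frac{\rho S_\psi}r-\operatorname{div}(\rho c\langle s\psi\rangle). \tag{3.5}
$$
Combining this with (2.3) and $\eta_t+\operatorname{div}(u\eta)=\rho De$, we obtain
$$
\begin{gathered}
\eta_t+\operatorname{div}(j-w)=f,\\
w=\rho u_r\langle\psi'\rangle,\qquad f=\frac{\rho S_\psi}r-\rho u_r\partial_r\langle\psi'\rangle-\frac{2\rho u\langle\psi'\rangle}{r^2}.
\end{gathered}\tag{3.6}
$$
If $\psi=\psi(\xi,L)$ also depends on a function $L(t,r)$, the same identity holds, with primes denoting $\partial_\xi$ and with
$$
\rho\langle\psi_L\rangle DL+\rho c\langle s\psi_L\rangle L_r \tag{3.7}
$$
added to $f$.

## 4. The critical energy inequality

**Proposition 4.1.** *If $\varepsilon\ge0$ is sufficiently small, then $\mathcal E+\mathcal D\lesssim E(0)+\varepsilon\mathcal M$.*

*Proof.* Take $\psi=|\xi|^p$. Then
$$
\psi'-u\psi''=p|\xi|^\varepsilon(sF-\varepsilon u). \tag{4.1}
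$$
By (3.3), this differs from $pW^\varepsilon sF$ by $O(\varepsilon W^{p-1})$ in $L^1(k\,ds)$. The latter function is odd in $s$, so (3.4) gives
$$
|S_\psi|\lesssim\varepsilon F^2W^{p-1}. \tag{4.2}
$$

For every $z\in\mathbb R$,
$$
e(z,F)\approx(|z|+F)^p,\qquad e_{uu}(z,F)\gtrsim(|z|+F)^\varepsilon,\qquad|e_{uF}(z,F)|\lesssim\varepsilon F^\varepsilon . \tag{4.3}
$$
The lower bounds follow by restricting to $|s|\ge1/2$, $sz\ge0$. For the last bound, note that $e_{uF}=p(p-1)\langle s|z+sF|^\varepsilon\rangle$ and $\langle s\rangle=0$. Use (3.3) if $|z|\le2F$, and the mean value theorem otherwise.

By (2.3),
$$
\rho De(v,F)=-\rho c\,\big(e_u(v,F)F_r+e_F(v,F)\operatorname{div}u\big).
$$
Compare this with (3.5) using $c(v-u)=F_r$, and add (3.6). We get
$$
\frac d{dt}\int\rho\,\big(e(u,F)+e(v,F)\big)+\int\rho\,\mathcal Q=2\int\frac{\rho S_\psi}r, \tag{4.4}
$$
where
$$
\mathcal Q=e_{uu}u_r^2+\frac{2ue_u}{r^2}+\bar e_{uu}F_r^2+e_{uF}u_rF_r+\bar e_{uF}F_r\Big(u_r+\frac{2u}r\Big).
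$$
A bar denotes the average in the first argument over the segment from $u$ to $v$. Unbarred terms are evaluated at $(u,F)$.

On at least one third of any segment with endpoint $u$, we have $|z|\ge|u|/2$. Hence $\bar e_{uu}\gtrsim W^\varepsilon$. Since $e_u(0,F)=0$, we also get $ue_u\gtrsim W^\varepsilon u^2$. By (4.3), for small $\varepsilon$,
$$
\mathcal Q\gtrsim W^\varepsilon\Big(u_r^2+F_r^2+\frac{u^2}{r^2}\Big).
$$
Finally, $\rho W^p\lesssim\rho W^\varepsilon u^2+F^3$, and Hardy's inequality gives
$$
\int\frac{F^3}{r^2}\le9\int FF_r^2\le9\int\rho W^\varepsilon F_r^2 .
$$
Thus $\int\rho\mathcal Q\gtrsim\int\rho W^\varepsilon Z$. Integrate (4.4) in time and use (4.2). ∎

## 5. The Morawetz estimate

**Proposition 5.1.** *If $\varepsilon>0$ is sufficiently small, then $\mathcal M\lesssim\mathcal E+\mathcal D$.*

The proof has three steps. We first control the region $|u|\le(1-\delta)F$. We use this to control the mean density in balls centred at the origin. An interaction functional then controls the rest. Throughout, $0<\delta\le\delta_0$, where $\delta_0\le1/4$ is a small absolute constant.

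### 5.1. The region $|u|\le(1-\delta)F$

**Lemma 5.2.** $\displaystyle\iint_{|u|\le(1-\delta)F}\frac{F^4}r\le C_\delta(\mathcal E+\mathcal D+\varepsilon\mathcal M).$

*Proof.* Take $\psi=\xi|\xi|^{p-1}$ in (3.6). Since $|\psi^{(i)}(\xi)|\lesssim W^{p-i}$ for $i=0,1,2$, integration gives
$$
\iint\frac{\rho S_\psi}r\lesssim\mathcal E+\mathcal D .
$$
Now $\psi'-u\psi''$ is the right side of (4.1) multiplied by $\operatorname{sgn}\xi$. By (3.3) and (3.4),
$$
S_\psi=\frac{2p\theta}{1+\ell}F^3W^\varepsilon\big\langle(1-s^2)s\operatorname{sgn}\xi\big\rangle+O(\varepsilon F^2W^{p-1}).
$$
By symmetry, the average equals $\langle(1-s^2)|s|\mathbf 1_{|s|F>|u|}\rangle$. It is nonnegative, and it is at least $1/C_\delta$ when $|u|\le(1-\delta)F$. Since $\rho F^3W^\varepsilon\ge F^4$, the lemma follows. ∎

### 5.2. The mean density

Define
$$
\bar\rho(t,r)=\frac3{r^3}\int_0^r\rho(t,\tau)\tau^2d\tau,\qquad L=\bar\rho^{\,\theta},\qquad\mathcal N=\iint\frac{L^4}r .
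$$
The enclosed mass is constant along particle paths. Hence
$$
DL=-\frac{3\theta Lu}r,\qquad L_r=\frac{3\theta L}r\Big(\frac\rho{\bar\rho}-1\Big),\qquad|L_r|\lesssim\frac{L+F}r, \tag{5.1}
$$
where the last bound uses $L\rho/\bar\rho=F^\ell L^{1-\ell}$. Minkowski's inequality, applied to $\bar\rho(r)=3\int_0^1\rho(\lambda r)\lambda^2d\lambda$, gives
$$
\int L^nr^{-b}\lesssim\int F^nr^{-b}\qquad(n\in\{3,4\},\ 0\le b\le2).
$$
In particular,
$$
\int L^3\lesssim\mathcal E,\qquad\iint\frac{L^3}{r^2}\lesssim\mathcal D,\qquad\mathcal N\lesssim\mathcal M . \tag{5.2}
$$

**Lemma 5.3.** $\mathcal N\le C\delta^{1/2}\mathcal M+C_\delta(\mathcal E+\mathcal D+\varepsilon\mathcal M).$

*Proof.* Fix a smooth, odd, nondecreasing function $\chi$ with $\chi(y)=y$ for $|y|\le1/2$ and $\chi(y)=1$ for $y\ge1$. Take
$$
\psi(\xi,L)=L^p\chi\Big(\frac\xi{\delta^2L}\Big).
$$
Uniformly in $\delta$,
$$
|\psi|+|L\psi_L|\lesssim L^p,\qquad0\le\psi'\lesssim\delta^{-2}L^{p-1}.
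$$
For $|\xi|\ge\delta^2L$ we have $\psi=L^p\operatorname{sgn}\xi$ and $L\psi_L=p\psi$. By (3.6), (3.7) and (5.1),
$$
\frac d{dt}\int\rho\langle\psi\rangle=\int\frac{\mathcal T}r-\int\rho\Big(u_r\partial_r\langle\psi'\rangle+\frac{2u\langle\psi'\rangle}{r^2}\Big), \tag{5.3}
$$
where
$$
\mathcal T=\rho\Big[2c\langle s\psi\rangle-2cu\langle s\psi'\rangle-3\theta u\langle L\psi_L\rangle+3\theta c\Big(\frac\rho{\bar\rho}-1\Big)\langle sL\psi_L\rangle\Big].
$$

*Step 1: the functional and the viscous terms.* By (5.2), $\int\rho|\langle\psi\rangle|\lesssim\int(F^3+L^3)\lesssim\mathcal E$.

Where $\psi''\ne0$ we have $\delta^2L/2\le|\xi|\le W$, so $|\psi''|\le C_\delta W^\varepsilon$. Also $|\psi'_L|\le C_\delta L^{p-2}$. Hence the last integrand in (5.3) is bounded in absolute value by $C_\delta$ times
$$
\rho W^\varepsilon Z+\rho\sqrt Z\,\frac{(F+L)^{p-1}}r\;\lesssim\;\rho W^\varepsilon Z+\frac{(F+L)^3}{r^2}.
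$$
Here we used Young's inequality with weight $F\le\rho W^\varepsilon$, together with $\rho^2/F=F^{2\ell-1}$ and $2\ell-1\ge0$. By (5.2),
$$
-\iint\frac{\mathcal T}r\le C_\delta(\mathcal E+\mathcal D). \tag{5.4}
$$

*Step 2: a pointwise inequality.* We claim that
$$
\mathcal T+\rho FL^p\le C(\delta^{1/2}+\varepsilon\delta^{-2})(F+L)^4+C_\delta F^4\mathbf 1_{|u|\le(1-\delta)F}. \tag{5.5}
$$

*Case (a): $F<\delta L$.* Then $\rho\le\delta^{1/2}L^\ell$, $\rho\le\bar\rho$ and $\rho FL^p\le\delta L^4$. If $|u|\ge2\delta L$, then $\xi$ has constant sign and $|\xi|\ge\delta^2L$. So $\mathcal T=-3\theta p\rho|u|L^p\le0$. If $|u|<2\delta L$, each term in the bracket is $O(L^{p+1})$ uniformly in $\delta$. So $|\mathcal T|\lesssim\delta^{1/2}L^4$.

*Case (b): $F\ge\delta L$ and $|u|\le(1-\delta)F$.* Every term on the left of (5.5) is at most $C_\delta F^4$. For the last term of $\mathcal T$, use $L^p\rho/\bar\rho=F^\ell L^{p-\ell}$.

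*Case (c): $F\ge\delta L$ and $|u|>(1-\delta)F$.* Since $\mathcal T$ is even in $u$, assume $u>0$. If $s\ge-1+2\delta$, then $\xi\ge\delta F\ge\delta^2L$. The remaining values of $s$ have probability $O(\delta^{1/2})$ by (3.1). Therefore
$$
|\langle s\psi\rangle|+|\langle sL\psi_L\rangle|\lesssim\delta^{1/2}L^p,\qquad\langle L\psi_L\rangle\ge(2-C\delta^{1/2})L^p\ge\tfrac53L^p .
$$
So the first and last terms of $\mathcal T$ are $O(\delta^{1/2}(F+L)^4)$, and the third is at most $-5\theta\rho uL^p$.

The second term vanishes if $u>2F$. If $u\le2F$, we use $\int_{-1}^1\psi'\,ds\le2L^p/F$ and (3.1):
$$
2\rho cu\langle\psi'\rangle\le2\theta\rho Fu\Big(\frac{L^p}F+C\varepsilon\delta^{-2}L^{p-1}\Big)\le2\theta\rho uL^p+C\varepsilon\delta^{-2}(F+L)^4 .
$$
Since $|\langle s\psi'\rangle|\le\langle\psi'\rangle$ and $3\theta u\ge F$, this proves (5.5).

*Step 3: conclusion.* By (5.2), (5.4), (5.5) and Lemma 5.2,
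$$
\iint\frac{\rho FL^p}r\le C\delta^{1/2}\mathcal M+C_\delta(\mathcal E+\mathcal D+\varepsilon\mathcal M). \tag{5.6}
$$
Put $y=\rho/\bar\rho$. Integrating $(r^2L^4)_r$ over $(0,\infty)$ and using (5.1) gives
$$
(12\theta-2)\int\frac{L^4}r=12\theta\int\frac{L^4y}r .
$$
Now $y\le\frac12+2^\theta y^{1+\theta}$, $L^4y^{1+\theta}=\rho FL^p$ and $12\theta/(12\theta-2)\le6/5$. Hence
$$
\mathcal N\le\frac35\mathcal N+C\iint\frac{\rho FL^p}r,
$$
and (5.6) finishes the proof. ∎

### 5.3. The interaction estimate

**Lemma 5.4.** $\mathcal M\lesssim\mathcal E+\mathcal D+\mathcal N$.

*Proof.* We estimate the part of $\mathcal M$ where $4\le W\le6$, and then sum over scales. The parameter $\delta$ in this proof is independent of the one in Lemma 5.3.

*Step 1: localized entropies.* Fix $\zeta\in C_c^\infty((1,8))$ with $0\le\zeta\le1$ and $\zeta=1$ on $[2,6]$. Fix $\sigma\in\{1,-1\}$ and set
$$
\psi_1(\xi)=\zeta(\sigma\xi),\qquad\psi_2(\xi)=\sigma\xi\,\zeta(\sigma\xi).
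$$
Let $\eta_i,j_i,w_i,f_i$ be the corresponding quantities in (3.6), and let $J_i=j_i-w_i$. Then $0\le\eta_1\le\rho$ and $\eta_1\le\eta_2\le8\eta_1$. Define
$$
\mu=\min(\rho,1)\mathbf 1_{1\le W\le2F+8},\qquad\omega=W^{-1}\mathbf 1_{W\ge1}.
$$
Considering $F\le1$ and $F\ge1$ separately, we see that
$$
\mu\lesssim\omega\rho W^\varepsilon. \tag{5.7}
$$
The event $\sigma\xi\in[1,8]$ is empty unless $1\le W\le2F+8$. For $F\ge1$, its probability is $\lesssim F^{-1+\varepsilon/2}\le1/\rho$ by (3.1). Thus $\rho\langle\mathbf 1_{[1,8]}(\sigma\xi)\rangle\lesssim\mu$. It follows from (3.4) and (3.6) that
$$
\begin{gathered}
\eta_i\lesssim\mu,\qquad|w_i|\lesssim\mu|u_r|,\qquad|f_i|\lesssim\mu\Big(\frac{F^2W}r+Z\Big),\\
|\partial_r\eta_1|\lesssim\mu\Big(|u_r|+|F_r|+\frac{|F_r|}F\Big).
\end{gathered}\tag{5.8}
$$
Since $u+cs=\xi+(\theta-1)sF$, identity (3.2) gives
$$
\sigma j_1\ge\eta_1-C\mu F^2. \tag{5.9}
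$$
By direct computation and the Cauchy–Schwarz inequality,
$$
\Gamma:=\sigma(\eta_1j_2-\eta_2j_1)=\theta\rho^2F^2\big(\langle\psi_1\rangle\langle s^2\psi_1\rangle-\langle s\psi_1\rangle^2\big)\ge0 .
$$
The last factor equals $\langle\psi_1\rangle\min_{b\in\mathbb R}\langle(s-b)^2\psi_1\rangle$. On the set $\Sigma_\sigma=\{\sigma u\ge0,\ 4\le W\le6\}$, we have $\psi_1=1$ whenever $\sigma s\ge1/2$. Hence
$$
\eta_1\gtrsim\rho,\qquad\Gamma\gtrsim\rho^2F^2\qquad\text{on }\Sigma_\sigma. \tag{5.10}
$$

*Step 2: the functional.* Put
$$
\Lambda(t,r)=\int_r^\infty\eta_1(t,\tau)\frac{d\tau}\tau .
$$
This function is nonincreasing in $r$, and it is positive wherever $\eta_1>0$. By (3.6),
$$
\Lambda_r=-\frac{\eta_1}r,\qquad\Lambda_t=\frac{J_1}r+\int_r^\infty\Big(f_1-\frac{3J_1}\tau\Big)\frac{d\tau}\tau .
$$
Let $g\in C^1([0,\infty))$ satisfy $g(0)=0$ and $0\le g'(\lambda)\le\lambda^{-1/3}\mathbf 1_{\lambda<\delta}$. Then $g\le\frac32\delta^{2/3}$. For $I(t)=\int\eta_2\,g(\Lambda)$ we obtain
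$$
I'=\int f_2\,g(\Lambda)+\int g'(\Lambda)\Big[\frac{\eta_2J_1-\eta_1J_2}r+\eta_2\int_r^\infty\Big(f_1-\frac{3J_1}\tau\Big)\frac{d\tau}\tau\Big]. \tag{5.11}
$$
Observe that
$$
\int_0^\tau g'(\Lambda)\eta_2\,r^2dr\le8\tau^3\int_0^\tau g'(\Lambda)\eta_1\frac{dr}r\le8\tau^3\sup g .
$$
By Fubini's theorem, for every function $z$,
$$
\int\Big(g'(\Lambda)\eta_2\int_r^\infty|z|\frac{d\tau}\tau\Big)\lesssim\delta^{2/3}\int|z| .
$$
Apply this with $z=f_1$, $z=w_1/r$ and $z=\mu F^2/r$. Multiplying (5.11) by $-\sigma$ and using (5.8) and (5.9), we get
$$
\int g'(\Lambda)\Big[\frac\Gamma r+\eta_1\int_r^\infty\frac{\eta_1}{\tau^2}d\tau\Big]\le-\sigma I'+C\int\mu\Big(\delta^{2/3}\frac{F^2W}r+Z+\frac{Y|u_r|}r\Big), \tag{5.12}
$$
where $Y=g'(\Lambda)\eta_1$.

*Step 3: the viscous flux.* We show that $\int\mu Y|u_r|/r\lesssim\int\mu Z$. We have
$$
\frac{Y|u_r|}r\le u_r^2+\frac{1+Y^{5/2}}{r^2},
$$
and $W\ge1$ where $\mu>0$. So only the term containing $Y^{5/2}$ needs an argument.

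Let $H(\lambda)=\int_0^\lambda g'(y)^{5/2}dy$. Then $0\le H\le6$. Put $\hat\mu=\min(\rho,1)$, which equals $\mu$ where $\eta_1>0$ and satisfies $|\hat\mu_r|\le\hat\mu|F_r|/F$. Integration by parts and (5.8) give
$$
\begin{aligned}
\int\frac{\mu Y^{5/2}}{r^2}&=-\int_0^\infty r\hat\mu\,\eta_1^{3/2}\,\partial_rH(\Lambda)\,dr\le6\int_0^\infty\big|\partial_r(r\hat\mu\,\eta_1^{3/2})\big|\,dr\\
&\lesssim\int\mu^{5/2}\Big(\frac1{r^2}+\frac{|u_r|+|F_r|}r+\frac{|F_r|}{rF}\Big)\lesssim\int\mu Z .
\end{aligned}
$$
The last step uses $\mu^{3/2}\le\min(F,1)$, which holds because $\ell\ge2/3$.

Integrate (5.12) in time, and let $g'$ increase to $\lambda^{-1/3}\mathbf 1_{0<\lambda<\delta}$. Monotone convergence gives
$$
\iint_{0<\Lambda<\delta}\Lambda^{-1/3}\Big[\frac\Gamma r+\eta_1\int_r^\infty\frac{\eta_1}{\tau^2}d\tau\Big]\lesssim\sum_{t\in\{0,T\}}\int\mu+\iint\mu\Big(\delta^{2/3}\frac{F^2W}r+Z\Big). \tag{5.13}
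$$

*Step 4: the nonlocal term.* We claim that, at each time,
$$
X_1:=\int_{0<\Lambda<\delta}\frac{\eta_1\Lambda^{2/3}}r\;\lesssim\;X_2:=\int_{0<\Lambda<\delta}\Big(\Lambda^{-1/3}\eta_1\int_r^\infty\frac{\eta_1}{\tau^2}d\tau\Big), \tag{5.14}
$$
where the outer measure is again $r^2dr$. Let $R(\lambda)=\sup\{r:\Lambda(r)\ge\lambda\}$, with $\sup\emptyset=0$. In the next formulas, integrands are understood to vanish where $R(\lambda)=0$. The substitution $\lambda=\Lambda(r)$ gives
$$
X_1=\int_0^\delta\lambda^{2/3}R(\lambda)^2d\lambda,
$$
$$
X_2=\int_0^\delta\lambda^{-1/3}R(\lambda)^3\int_0^\lambda\frac{d\lambda'}{R(\lambda')}\,d\lambda\ge\frac12\int_0^\delta\lambda^{2/3}\frac{R(\lambda)^3}{R(\lambda/2)}\,d\lambda .
$$
Distinguishing whether $R(\lambda)\le R(\lambda/2)/2$ or not, we have
$$
R(\lambda)^2\le\frac14R(\lambda/2)^2+\frac{2R(\lambda)^3}{R(\lambda/2)} .
$$
Hence $X_1\le2^{-1/3}X_1+4X_2$. Since $X_1\le\int\rho/r<\infty$, this proves (5.14).

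*Step 5: the estimate at one scale.* If $0<\Lambda<\delta$, then
$$
\rho F^2\le\rho\Lambda^{2/3}+\rho^2F^2\Lambda^{-1/3}.
$$
Indeed, either $F\le\Lambda^{1/3}$, or $\rho=F^\ell\ge\Lambda^{\ell/3}\ge\Lambda^{1/3}$. By (5.10), (5.13) and (5.14), this controls $\rho F^2/r$ on $\Sigma_\sigma\cap\{\Lambda<\delta\}$.

On the rest of $\Sigma_\sigma$ we use $\rho F^2\lesssim1$ and
$$
\delta\le\Lambda\le\Lambda_*:=\int_r^\infty\rho\,\frac{d\tau}\tau .
$$
Adding the two signs $\sigma$ and using (5.7), we obtain
$$
\begin{aligned}
\iint_{4\le W\le6}\frac{\rho F^2W^{p-1}}r\lesssim{}&\sum_{t\in\{0,T\}}\int\omega\rho W^p+\iint\omega\rho W^\varepsilon Z\\
&+\delta^{2/3}\iint\omega\frac{\rho F^2W^{p-1}}r+\iint_{\Lambda_*\ge\delta}\frac1r .
\end{aligned}\tag{5.15}
$$

*Step 6: summing over scales.* Apply (5.15) to the rescaled solution (1.3) on $[0,K^2T]$, and return to the original variables. Three things change:

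- the region on the left becomes $4K\le W\le6K$;
- $\omega$ becomes $\omega_K=(K/W)\mathbf 1_{W\ge K}$;
- the last term becomes $K^4\iint_{\Lambda_*\ge\delta K^\ell}r^{-1}$.

Integrate over $K\in(0,\infty)$ with respect to $dK/K$. Since $\int_0^\infty\omega_K\,dK/K=1$, we get
$$
\log(3/2)\,\mathcal M\lesssim\mathcal E+\mathcal D+\delta^{2/3}\mathcal M+\delta^{-4\theta}\iint\frac{\Lambda_*^{4\theta}}r .
$$
From $\rho=\bar\rho+r\bar\rho_r/3$ we have $\Lambda_*(r)\le\int_1^\infty\bar\rho(\lambda r)\,d\lambda/\lambda$. Minkowski's inequality in $L^{4\theta}(r\,dr)$ then gives
$$
\iint\frac{\Lambda_*^{4\theta}}r\le(2\theta)^{4\theta}\mathcal N .
$$
Fix $\delta$ to be a small absolute constant and absorb the term $\delta^{2/3}\mathcal M$. ∎

**Proof of Proposition 5.1.** Lemmas 5.3 and 5.4 give
$$
\mathcal M\le C\delta^{1/2}\mathcal M+C_\delta(\mathcal E+\mathcal D+\varepsilon\mathcal M).
$$
First choose $\delta$ with $C\delta^{1/2}\le1/4$. Then require $C_\delta\varepsilon\le1/4$. Since $\mathcal M<\infty$, the proposition follows. ∎

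## 6. Proof of Theorem 1

By Propositions 4.1 and 5.1, for all sufficiently small $\varepsilon\ge0$,
$$
\mathcal E+\mathcal D\le CE(0)+C\varepsilon(\mathcal E+\mathcal D).
$$
For $\varepsilon=0$ this needs only Proposition 4.1. Hence there is an absolute constant $\varepsilon_*\in(0,1/3]$ such that
$$
\mathcal E+\mathcal D\le CE(0)\qquad\text{for }0\le\varepsilon\le\varepsilon_* . \tag{6.1}
$$
Set $\gamma_*=1+2/(1-\varepsilon_*)>3$. Then $3\le\gamma\le\gamma_*$ is equivalent to $0\le\varepsilon\le\varepsilon_*$.

Let $[0,T_{\max})$ be the maximal interval of existence of the solution given by Lemma 2.1. We have $E(0)<\infty$, because $\rho_0\in L^1$ and $\rho_0,u_0,v_0$ are bounded. So (6.1) holds for every $T<T_{\max}$.

By the Cauchy–Schwarz inequality,
$$
rF(t,r)^3\le r\Big(\int_r^\infty|(F^{3/2})_\tau|\,d\tau\Big)^2\le\frac94\int FF_r^2 .
$$
Since $m=2$, the function $2h-m/r^2$ is positive only where $\theta rF>1$. At such points it is at most $2\theta^2F^2\le2\theta^3rF^3$. Therefore
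$$
\int_0^TB\,dt\lesssim\iint FF_r^2\le\mathcal D\lesssim E(0).
$$
Lemma 2.3 now gives, for all $t<T_{\max}$,
$$
\max(\|u(t)\|_\infty,\|v(t)\|_\infty)\le e^{CE(0)}\max(\|u_0\|_\infty,\|v_0\|_\infty).
$$
By Lemma 2.2, $T_{\max}=\infty$. The same inequality bounds $U$ and $\nabla\log\rho=V-U$ uniformly in time. Conservation of mass and (2.4) then bound $\rho$ uniformly in time. ∎
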